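# Optimal strong convergence of the backward Euler–Maruyama method for multi-valued stochastic differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenmann, Kovács, Kruse and Larsson proved that the backward Euler–Maruyama method has strong order 1/4 for SDEs whose drift is maximal monotone, coercive, of polynomial growth, and satisfies a three-point inequality. We prove the optimal order 1/2, without coercivity and without the three-point inequality. The noise may be multiplicative and arbitrarily degenerate. The main tool is a deterministic theorem: every monotone operator of polynomial growth on $\mathbb R^d$ is dominated by a convex function whose gradient has the same growth. For nondegenerate additive noise we prove order 3/4 in every dimension and every $L^q$, which is again optimal.

## 1. Introduction

### 1.1 Setting

Let $W$ be an $m$-dimensional Wiener process with respect to a filtration $(\mathcal F_t)_{t\in[0,T]}$ satisfying the usual conditions, and let $X_0$ be $\mathcal F_0$-measurable. Matrices carry the Frobenius norm, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. We consider
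$$dX_t+f(X_t)\,dt\ni b(X_t)\,dt+g(X_t)\,dW_t \tag{1}$$
under the following assumption.

**(A)** The operator $f:\mathbb R^d\to2^{\mathbb R^d}$ is maximal monotone, and there are $\beta>0$ and $r\ge1$ such that $|v|\le\beta(1+|x|)^r$ whenever $v\in f(x)$. The maps $b:\mathbb R^d\to\mathbb R^d$ and $g:\mathbb R^d\to\mathbb R^{d\times m}$ are Lipschitz, with constants $L_b$ and $L_g$.

A solution is an adapted pair $(X,\eta)$ with $\eta_t\in f(X_t)$ and $dX_t=(b(X_t)-\eta_t)\,dt+g(X_t)\,dW_t$.

Let $k=T/N$ with $8L_bk\le1$, and put $t_n=nk$ and $\Delta W_n=W_{t_{n+1}}-W_{t_n}$. The backward Euler–Maruyama method is
$$Y_0=X_0,\qquad Y_{n+1}+k\zeta_{n+1}=Y_n+kb(Y_{n+1})+g(Y_n)\Delta W_n,\qquad \zeta_{n+1}\in f(Y_{n+1}). \tag{2}$$
We write $\mathcal Y$ for the piecewise linear interpolant of $(Y_n)$.

### 1.2 Previous results

Eisenmann, Kovács, Kruse and Larsson [8, Theorem 6.4] proved
$$\sup_{t\le T}\|X_t-\mathcal Y_t\|_2\le Ck^{1/4}.$$
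They assume, for some $p\ge1$, that $X_0\in L^{\max(2p-2,2)}$ and that all $f_x\in f(x)$, $f_y\in f(y)$, $f_z\in f(z)$ satisfy

- the growth bound $|f_x|\le C(1+|x|^{p-1})$;
- coercivity, $\langle f_x,x\rangle\ge c|x|^p-C$;
- the three-point inequality $\langle f_x-f_z,z-y\rangle\le C\langle f_x-f_y,x-y\rangle$.

For additive noise and an $\alpha$-Hölder gradient drift they obtain order $(1+\alpha)/4$ [8, Theorem 3.7].

To my knowledge, 1/4 is still the best known order for this class. It is also the order obtained for explicit and tamed Langevin schemes when nothing is assumed about the set of discontinuities; see [11, Theorem 2] and [13, Lemma 9]. Higher orders are known for explicit schemes under additional hypotheses.

- **Piecewise Lipschitz drift, with noise that is nondegenerate across the discontinuities.** Order 1/2 holds for $d=1$ [15]. It also holds for strongly convex Langevin equations whose drift jumps on compact $C^3$ hypersurfaces [11]. Order $1/2-\epsilon$ holds for multiplicative noise and a $C^4$ hypersurface of positive reach [14].
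- **Bounded measurable drift, with uniformly elliptic $C_b^2$ noise.** Dareiotis, Gerencsér and Lê [7] prove order $1/2-\epsilon$.
- **Nondegenerate additive noise.** Bounded $\alpha$-Hölder drift gives order $(1+\alpha)/2-\epsilon$ [3]. For drifts that jump across boundaries of bounded Lipschitz domains, [7] gives the $L^q$-order $\frac12+\frac1{2\max(2,d,q)}-\epsilon$. For $d=1$ and piecewise smooth drift, a transformed Milstein scheme has order 3/4 [16].

### 1.3 New results

Put $\kappa=1$ if $f$ is the subdifferential of a convex function, and $\kappa=d$ otherwise.

**Theorem 1.** *Assume (A). Let $q\in[2,\infty)$ and $X_0\in L^{qr}$. Then*
$$\Big\|\max_{n\le N}|X_{t_n}-Y_n|\Big\|_q+\sup_{t\le T}\|X_t-\mathcal Y_t\|_q\le C\sqrt\kappa\,\big\|(1+|X_0|)^r\big\|_q\,k^{1/2}.$$
*The same bound holds for $\big\|\max_{n\le N}|\int_0^{t_n}\eta_t\,dt-k\sum_{j=1}^n\zeta_j|\big\|_q$. The constant $C$ depends only on $q,r,\beta,L_b,L_g,|b(0)|,|g(0)|$ and $T$.*

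For $q=2$ and $r=\max(p-1,1)$, the moment condition is exactly that of [8]. Theorem 1 therefore doubles the order of the main theorem of [8], removes two of its hypotheses, and strengthens the norm.

**Theorem 2.** *Assume (A). Let $g$ be a constant matrix of rank $d$, and let $X_0$ have moments of all orders. Then for every $q<\infty$ there is $C$, independent of $k$, such that*
$$\Big\|\max_{n\le N}|X_{t_n}-Y_n|\Big\|_q\le Ck^{3/4}.$$
*More generally, the bound $Ck^{(3+\alpha)/4}$ holds if $\alpha\in[0,1]$ and*
$$|u-v|\le\beta'(1+|x|+|y|)^r|x-y|^\alpha\qquad\text{for }0<|x-y|\le1,\ u\in f(x),\ v\in f(y). \tag{3}$$

For $\alpha=0$, condition (3) follows from (A).

Theorem 1 rests on the following result. Informally, it provides a convex function whose Hessian dominates the symmetric part of $Df$.

**Theorem 3 (convex domination).** *Let $f$ satisfy (A). There is a convex function $\Psi:\mathbb R^d\to\mathbb R$ such that*
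$$|\Psi(x)-\Psi(y)|\le C_r\,\kappa\beta\,(1+|x|+|y|)^r|x-y| \tag{4}$$
*and, for all $x,h\in\mathbb R^d$, $u\in f(x)$ and $v\in f(x+h)$,*
$$\langle v-u,h\rangle\le G(x,h):=\Psi(x+2h)-\Psi(x+h)-\Psi(x)+\Psi(x-h). \tag{5}$$

The order 1/4 arises from bounding products $\langle\Delta\eta,\Delta X\rangle$ by $O(k^{1/2})$ in each step. Using (5), we compare their sum with a telescoping sum, and find that they are $O(k)$ on average. This replaces the local-time estimates used for piecewise Lipschitz drifts in [11, 15].

### 1.4 Optimality and scope

The order 1/2 cannot be improved, even under the hypotheses of [8]. Take $d=m=2$, $f(x)=b(x)=x$, $g(x)=\operatorname{diag}(1,x_1)$ and $X_0=0$. The second component of $X_T$ is then $\int_0^TW^1\,dW^2$. Clark and Cameron [5] showed that every approximation of this integral based on $W_{t_1},\dots,W_{t_N}$ has root-mean-square error at least $\frac12\sqrt{Tk}$.

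The order 3/4 cannot be improved either. Take $d=m=T=1$, $f=\partial|\cdot|$, $b=0$, $g=1$ and $X_0=0$. By Ellinger [9, Theorem 1], every approximation of $X_1$ based on the values of $W$ at $N$ fixed times has $L^1$-error at least $cN^{-3/4}$.

We do not claim optimality of the factor $\sqrt d$, or of Theorem 2 for $\alpha>0$. Reflecting boundaries are not covered: the growth condition, here as in [8], forces $f$ to be defined everywhere.

## 2. Preliminaries

We use the following standard facts [2]. The graph of $f$ is closed. The resolvents $J_\lambda=(I+\lambda f)^{-1}$ are everywhere defined and nonexpansive. The element $f^\circ(x)$ of least norm in $f(x)$ is the limit of $(x-J_\lambda x)/\lambda$ as $\lambda\downarrow0$, so $f^\circ$ is Borel.

**The domain of $f$ is $\mathbb R^d$.** Fix $v_0\in f(x_0)$ and any $x$. Since $J_\lambda(x_0+\lambda v_0)=x_0$, the points $J_\lambda x$ stay bounded as $\lambda\downarrow0$. By (A), so do the vectors $(x-J_\lambda x)/\lambda\in f(J_\lambda x)$. Hence $J_\lambda x\to x$, and closedness of the graph gives $f(x)\ne\emptyset$.

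**Equation (1) is well posed.** By Cépa's theorem ([4]; see also [18, Chapter 4]), there is a unique continuous adapted pair $(X,K)$, with $K$ of finite variation and $K_0=0$, such that $dX+dK=b(X)\,dt+g(X)\,dW$ and
$$\langle X_t-y,\ dK_t-v\,dt\rangle\ge0\qquad\text{for all }y\text{ and }v\in f(y).$$
The singular part of $dK$ satisfies $\langle X_t-y,dK^{\rm sing}_t\rangle\ge0$ for every $y\in\mathbb Q^d$, so it vanishes. Thus $dK=\eta\,dt$ with $\eta$ progressively measurable. Testing with a countable dense subset of the graph and using maximality gives $\eta_t\in f(X_t)$ almost everywhere. On the exceptional set we redefine $\eta_t=f^\circ(X_t)$, so that $\eta_t\in f(X_t)$ for **every** $t$.

**The scheme (2) is well posed.** The map $y\mapsto J_k(w+kb(y))$ is a contraction, and its fixed point is Lipschitz in $w$. We set $\zeta_0=f^\circ(X_0)$.

We use the Burkholder–Davis–Gundy (BDG) inequalities, whose constants do not depend on the dimension. In particular, for martingale differences $D_j$ and $s\ge2$,
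$$\Big\|\max_n\Big|\sum_{j\le n}D_j\Big|\Big\|_s\le C_s\Big(\sum_j\|D_j\|_s^2\Big)^{1/2}. \tag{6}$$

**Reduction to bounded initial values.** Suppose that an estimate $\|U\|_q\le C\rho^a$ has been proved whenever $1+|X_0|\le\rho$ for a constant $\rho$. Conditioning on the $\mathcal F_0$-events $\{2^{j-1}<1+|X_0|\le2^j\}$, $j\ge0$, preserves the Wiener property. Summing $q$-th powers over these events gives, for general $X_0$,
$$\|U\|_q\le2^aC\,\|(1+|X_0|)^a\|_q. \tag{7}$$

**Lemma 4.** *If $1+|X_0|\le\rho$, then for every $s<\infty$,*
$$\big\|\sup_t|X_t|\big\|_s+\big\|\max_n|Y_n|\big\|_s\le C_s\rho,$$
*with $C_s$ independent of $k,\rho,d,m$.*

*Proof.* We may assume $s\ge4$. Monotonicity gives $\langle v,x\rangle\ge\langle f^\circ(0),x\rangle\ge-\beta|x|$ for $v\in f(x)$. By Itô's formula,
$$|X_t|^2\le\rho^2+C\int_0^t(1+|X_\tau|^2)\,d\tau+2\int_0^t\langle X_\tau,g(X_\tau)\,dW_\tau\rangle.$$
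Stopping, BDG and Gronwall's lemma give the bound for $X$.

Testing (2) with $Y_{n+1}$ gives
$$(1-kL_b)|Y_{n+1}|\le|Y_n+g(Y_n)\Delta W_n|+k(\beta+|b(0)|).$$
Hence
$$|Y_{n+1}|^2-|Y_n|^2\le Ck(1+|Y_n|^2)+C|g(Y_n)\Delta W_n|^2+2\langle Y_n,g(Y_n)\Delta W_n\rangle.$$
The numbers $y_n=1+\|\max_{j\le n}|Y_j|\|_s^2$ are finite by induction. Summing and applying (6) in $L^{s/2}$ yields
$$y_n\le C\rho^2+Ck\sum_{j<n}y_j+C\Big(k\sum_{j<n}y_j^2\Big)^{1/2}.$$
Therefore $y_n^2\le C\rho^4+Ck\sum_{j<n}y_j^2$, and the discrete Gronwall lemma finishes the proof. ∎

## 3. Proof of Theorem 3

If $f=\partial\Phi$, take $\Psi=\Phi$. Then (4) follows from (A), and (5) is the sum of the subgradient inequalities
$$\langle v,h\rangle\le\Phi(x+2h)-\Phi(x+h),\qquad-\langle u,h\rangle\le\Phi(x-h)-\Phi(x).$$

For general $f$ we construct $\Psi$ by Perron's method. We bound it by a Legendre-transform argument in the spirit of Aleksandrov's maximum principle.

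Let $F\in C^1(\mathbb R^d;\mathbb R^d)$, and suppose that $S:=\frac12(DF+DF^\top)\ge\epsilon I$ for some $\epsilon>0$. Call a real function $\psi$ on a convex set **$F$-convex** if, for all $x$ and $h$, the function
$$t\mapsto\psi(x+th)-\int_0^t\langle F(x+sh),h\rangle\,ds \tag{8}$$
is convex on its interval of definition. The following properties are immediate from the corresponding facts in one variable.

- $F$-convexity is a local property.
- It is preserved by finite-valued suprema and by adding convex functions.
- An $F$-convex function is $\epsilon$-strongly convex.
- A $C^2$ function with $D^2\psi\ge S$ is $F$-convex.

**Lemma 5.** *Let $B=\{|x|\le R\}$ and $M=\max_B|F|$. There is an $F$-convex function $\psi$ on $B$ with $-2dMR\le\psi\le0$.*

*Proof.* Let $\psi$ be the supremum of all nonpositive $F$-convex functions on $B$. For large $L$, this family contains $L(|x|^2-R^2)$. So $\psi$ is $F$-convex, vanishes on $\partial B$, and is continuous on $B$. Put $\mu=-\min_B\psi>0$. We must show $\mu\le2dMR$.

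*Step 1: no quadratic polynomial $Q$ with $D^2Q>S(x_0)$ touches $\psi$ locally from below at an interior point $x_0$.*

Suppose that one does. Choose $\theta,\delta>0$ so that the ball $\{|x-x_0|\le\delta\}$ lies in the interior of $B$, and so that $Q\le\psi$ and $D^2Q-2\theta I\ge S$ on it. On this ball, replace $\psi$ by
$$\max\big\{\psi,\ Q+\theta(\delta^2/2-|x-x_0|^2)\big\}.$$
This changes nothing near the boundary of the small ball. The new function is therefore locally $F$-convex, and hence $F$-convex on $B$. It is convex and vanishes on $\partial B$, so it is nonpositive. It exceeds $\psi$ at $x_0$, contradicting the definition of $\psi$.

*Step 2: the Legendre transform.*

Let $\psi^*(w)=\max_{x\in B}(\langle w,x\rangle-\psi(x))$. By strong convexity, the maximizer $x(w)$ is unique, is Lipschitz in $w$, and equals $\nabla\psi^*(w)$.

Put $\sigma=\mu/(2R)$. If $|w|<\sigma$, then $x(w)$ is an interior point of $B$. Indeed, the maximized expression is less than $\mu/2$ on $\partial B$, and greater than $\mu/2$ at the minimizer of $\psi$.

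For almost every $w$, the derivative $H=Dx(w)$ exists and is symmetric and positive semidefinite. We claim that at such a point with $|w|<\sigma$,
$$\operatorname{div}(F\circ x)(w)=\operatorname{tr}\big(S(x(w))H\big)\ge1. \tag{9}$$
The equality holds because $H$ is symmetric.

Suppose the inequality fails, and write $x_0=x(w)$. For small $\theta>0$, the matrix $H_\theta=H+\theta I$ satisfies $\operatorname{tr}(S(x_0)H_\theta)<1$. The positive semidefinite matrix $H_\theta^{1/2}S(x_0)H_\theta^{1/2}$ then has all eigenvalues below 1. That is, $H_\theta^{-1}>S(x_0)$.

For small $z$, Taylor expansion gives
$$\psi^*(w+z)\le\psi^*(w)+\langle x_0,z\rangle+\tfrac12\langle H_\theta z,z\rangle.$$
Taking $z=H_\theta^{-1}h$ with $h$ small, we obtain
$$\psi(x_0+h)\ge\langle w+z,x_0+h\rangle-\psi^*(w+z)\ge\psi(x_0)+\langle w,h\rangle+\tfrac12\langle H_\theta^{-1}h,h\rangle.$$
This contradicts Step 1 and proves (9).

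*Step 3: the divergence theorem.*

The vector field $F\circ x$ is Lipschitz and bounded by $M$. Integrating (9) over $U=\{|w|<\sigma\}$ gives
$$\operatorname{vol}(U)\le M\operatorname{area}(\partial U)=\frac{dM}{\sigma}\operatorname{vol}(U).$$
Thus $\sigma\le dM$, which means $\mu\le2dMR$. ∎

*Proof of Theorem 3 for general $f$.* By scaling, assume $\beta=1$. For $0<\epsilon\le1$, let $\phi_\epsilon$ be a smooth probability density supported in $\{|z|\le\epsilon\}$, and put
$$F_\epsilon(x)=(f^\circ*\phi_\epsilon)(x)+\epsilon x.$$
The symmetric part of $DF_\epsilon$ is at least $\epsilon I$. Also $|F_\epsilon|\le(4R)^r$ on $\{|x|\le R\}$ for $R\ge1$.

*Gluing.* For $j\ge0$, let $R_j=2^j$ and $a_j=2d\,4^rR_j^{r+1}$. Since $r\ge1$, we have $a_{j+1}\ge4a_j$. Lemma 5 gives $F_\epsilon$-convex functions $\psi_j$ on $\{|x|\le R_j\}$ with $-a_j\le\psi_j\le0$. Define
$$\varphi_j(x)=\psi_j(x)+a_j\big(8|x|/R_j-1\big),\qquad\Psi_\epsilon(x)=\sup\{\varphi_j(x):j\ge0,\ |x|<R_j\}.$$
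A term $\varphi_j(x)$ in this supremum can be positive only if $R_j<8|x|$, and it is always at most $7a_j$. Hence
$$\Psi_\epsilon(x)\le C_rd\,|x|^{r+1},\qquad\Psi_\epsilon(0)\ge-2a_0. \tag{10}$$

If $s=|x|/R_j\in[7/8,1)$, then
$$\varphi_{j+1}(x)\ge a_{j+1}(4s-2)\ge a_j(16s-8)\ge a_j(8s-1)\ge\varphi_j(x).$$
So $\varphi_j$ is redundant near the boundary of its ball. Near any point $x_0$, the function $\Psi_\epsilon$ is therefore the supremum of the fixed family $\{\varphi_j:R_j>|x_0|\}$. It follows that $\Psi_\epsilon$ is $F_\epsilon$-convex on $\mathbb R^d$.

Convexity gives $\Psi_\epsilon(x)\ge2\Psi_\epsilon(0)-\Psi_\epsilon(-x)$. With (10), this yields $|\Psi_\epsilon(x)|\le C_rd(1+|x|)^{r+1}$. A convex function bounded by $A$ in absolute value on $\{|x|\le2R\}$ is $2A/R$-Lipschitz on $\{|x|\le R\}$. Hence the functions $\Psi_\epsilon$ satisfy (4) uniformly in $\epsilon$. Along a sequence $\epsilon\to0$ they converge locally uniformly to a convex function $\Psi$ satisfying (4).

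*Passing to the limit.* Fix $x$ and $h$, and put
$$\ell(t)=\langle f^\circ(x+th),h\rangle,\qquad\ell_\epsilon(t)=\langle F_\epsilon(x+th),h\rangle.$$
The function $\ell$ is nondecreasing. Apply monotonicity between the points $x+th+z$ and $x+(t\pm\theta)h$, where $|z|\le\epsilon$ and $0<\theta\le1$. Averaging over $z$ gives
$$\ell(t-\theta)-C\epsilon/\theta\le\ell_\epsilon(t)\le\ell(t+\theta)+C\epsilon/\theta,$$
locally uniformly in $t$. Thus $\ell_\epsilon\to\ell$ at every continuity point of $\ell$.

By dominated convergence in (8), the function $c(t)=\Psi(x+th)-\int_0^t\ell$ is convex. In particular $c(2)-c(1)\ge c(0)-c(-1)$, that is,
$$G(x,h)\ge\int_1^2\ell(t)\,dt-\int_{-1}^0\ell(t)\,dt.$$
By monotonicity, $\ell(t)\ge\langle v,h\rangle$ for $t>1$ and $\ell(t)\le\langle u,h\rangle$ for $t<0$. This proves (5). ∎

## 4. Proof of Theorem 1

By (7) we may assume that $1+|X_0|\le\rho$. Put $P=\rho^r\ge\rho$. We must bound the errors by $C\sqrt\kappa\,Pk^{1/2}$, and it suffices to do so for $q\ge4$.

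Write $U=\mathcal O(a)$ if $\|U\|_s\le C_sa$ for every $s<\infty$, where $C_s$ depends only on $s$ and the parameters listed in Theorem 1. By Hölder's inequality, $\mathcal O(a)\,\mathcal O(a')=\mathcal O(aa')$. Lemma 4 and (A) give
$$\sup_t|\eta_t|+\max_n|\zeta_n|=\mathcal O(P).$$

For $t_n\le t\le\min(t_n+4k,T)$, put
$$\xi_{n,t}=g(X_{t_n})(W_t-W_{t_n}).$$
Then
$$\xi_{n,t}=\mathcal O(\rho k^{1/2}),\qquad X_t-X_{t_n}=\mathcal O(Pk^{1/2}),\qquad X_t-X_{t_n}-\xi_{n,t}=\mathcal O(Pk). \tag{11}$$
The first two bounds follow from Lemma 4 and BDG. The third follows from the second, because
$$X_t-X_{t_n}-\xi_{n,t}=\int_{t_n}^t(b(X_s)-\eta_s)\,ds+\int_{t_n}^t(g(X_s)-g(X_{t_n}))\,dW_s.$$

Let $\Psi$ be the function from Theorem 3. By (4),
$$U,U'=\mathcal O(\rho)\ \text{ and }\ U-U'=\mathcal O(a)\quad\Longrightarrow\quad\Psi(U)-\Psi(U')=\mathcal O(\kappa Pa). \tag{12}$$

### 4.1 The key estimate

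**Proposition 6.** *We have*
$$\mathcal I:=\sum_{n=0}^{N-1}\int_{t_n}^{t_{n+1}}\langle\eta_t-\eta_{t_n},X_t-X_{t_n}\rangle\,dt=\mathcal O(\kappa P^2k).$$

*Proof.* The integrand is nonnegative, and by (5) it is at most $G(X_{t_n},X_t-X_{t_n})$. By (11) and (12), replacing $X_t-X_{t_n}$ by $\xi_{n,t}$ in $G$ costs $\mathcal O(\kappa P^2k)$. Thus
$$0\le\mathcal I\le k\sum_{n=0}^{N-1}a_n+\mathcal O(\kappa P^2k),\qquad a_n:=\frac1k\int_{t_n}^{t_{n+1}}G(X_{t_n},\xi_{n,t})\,dt. \tag{13}$$
For $n\le N-4$, let
$$c_n=\Psi(X_{t_n}+\xi_{n,t_{n+4}})-\Psi(X_{t_n}).$$
By (11) and (12), both $a_n$ and $c_n$ are $\mathcal O(\kappa P^2k^{1/2})$.

Write $\mathbb E_n=\mathbb E[\,\cdot\mid\mathcal F_{t_n}]$, and let $t\in[t_n,t_{n+1}]$. The conditional law of $\xi_{n,t}$ is symmetric, so the second and fourth terms of $G$ cancel in expectation:
$$\mathbb E_nG(X_{t_n},\xi_{n,t})=\mathbb E_n\Psi(X_{t_n}+2\xi_{n,t})-\Psi(X_{t_n}).$$
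Conditionally on $\mathcal F_{t_n}$, the vector $2\xi_{n,t}$ has the same law as $\xi_{n,t'}$, where $t'=t_n+4(t-t_n)\le t_{n+4}$. Since $\xi_{n,\cdot}$ is a martingale and $\Psi$ is convex, Jensen's inequality gives $\mathbb E_na_n\le\mathbb E_nc_n$. Consequently
$$\sum_{n\le N-4}a_n\le\sum_{n\le N-4}c_n+\sum_{n\le N-4}\big[(a_n-c_n)-\mathbb E_n(a_n-c_n)\big]. \tag{14}$$

The $n$-th bracket is $\mathcal F_{t_{n+4}}$-measurable and has zero $\mathbb E_n$-mean. Splitting according to $n$ modulo 4 gives four sums of martingale differences. By (6), the last sum in (14) is $\mathcal O(\kappa P^2\sqrt{Nk})=\mathcal O(\kappa P^2)$.

By (11) and (12) again,
$$c_n=\Psi(X_{t_{n+4}})-\Psi(X_{t_n})+\mathcal O(\kappa P^2k).$$
The differences telescope to at most four terms of the form $\Psi(X_t)-\Psi(X_s)$, each of which is $\mathcal O(\kappa P\rho)$. Hence $\sum c_n=\mathcal O(\kappa P^2)$.

At most three of the $a_n$ are missing from (14), and each is $\mathcal O(\kappa P^2)$. Inserting these bounds into (13) proves the proposition. ∎

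### 4.2 The error estimate

We use an adapted interpolation of the shifted iterates, a standard device for implicit schemes (compare [10]). Put $F_n=\zeta_n-b(Y_n)$, so that $\max_n|F_n|=\mathcal O(P)$. For $t\in[t_n,t_{n+1}]$, define
$$Z_t=Y_n+(t_{n+1}-t)F_n+g(Y_n)(W_t-W_{t_n}).$$
By (2), the process $Z$ is continuous and $Z_{t_n}=Y_n+kF_n$ for all $n\le N$. On the $n$-th step, $dZ_t=-F_n\,dt+g(Y_n)\,dW_t$.

Set
$$e_t=X_t-Z_t,\qquad u(t)=\Big\|\sup_{s\le t}|e_s|\Big\|_q<\infty,\qquad\varepsilon=Pk^{1/2}.$$
Below, $n$ always denotes the index of the step that contains the time variable. Since $Z_t-Y_n=\mathcal O(\varepsilon)$,
$$\|X_t-Y_n\|_q+\|X_{t_n}-Y_n\|_q\le2u(t)+C\varepsilon. \tag{15}$$

Itô's formula gives
$$\begin{aligned}|e_t|^2={}&k^2|F_0|^2-2\int_0^t\langle e_s,\eta_s-\zeta_n\rangle\,ds\\&+\int_0^t\Big(2\langle e_s,b(X_s)-b(Y_n)\rangle+|g(X_s)-g(Y_n)|^2\Big)ds\\&+2\int_0^t\langle e_s,(g(X_s)-g(Y_n))\,dW_s\rangle.\end{aligned} \tag{16}$$
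We bound the right-hand side from above, take the supremum up to time $t$, and take the $L^{q/2}$-norm.

The initial term contributes at most $C\varepsilon^2$. By (15), the second line contributes at most $C\int_0^t(u(s)^2+\varepsilon^2)\,ds$. By BDG and (15), the third line contributes at most
$$Cu(t)\Big(\int_0^t(u(s)^2+\varepsilon^2)\,ds\Big)^{1/2}\le\tfrac12u(t)^2+C\int_0^t(u(s)^2+\varepsilon^2)\,ds.$$

It remains to treat the term containing $\eta$. Write $Z_s-Y_n=\xi_{n,s}+\delta_s$, where
$$\delta_s=(t_{n+1}-s)F_n+(g(Y_n)-g(X_{t_n}))(W_s-W_{t_n}).$$
By (15), $\|\delta_s\|_q\le Ck^{1/2}(u(s)+\varepsilon)$. Monotonicity gives $\langle X_s-Y_n,\eta_s-\zeta_n\rangle\ge0$, and so
$$-\langle e_s,\eta_s-\zeta_n\rangle\le\langle Z_s-Y_n,\eta_s-\zeta_n\rangle=A_1(s)+A_2(s)+A_3(s)+A_4(s),$$
where
$$\begin{aligned}A_1&=\langle X_s-X_{t_n},\eta_s-\eta_{t_n}\rangle,&A_2&=\langle\xi_{n,s}-(X_s-X_{t_n}),\eta_s-\eta_{t_n}\rangle,\\A_3&=\langle\xi_{n,s},\eta_{t_n}-\zeta_n\rangle,&A_4&=\langle\delta_s,\eta_s-\zeta_n\rangle.\end{aligned}$$
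We estimate the four terms in turn.

1. We have $A_1\ge0$, and Proposition 6 gives $\int_0^TA_1=\mathcal O(\kappa\varepsilon^2)$.

2. By (11), $A_2(s)=\mathcal O(\varepsilon^2)$.

3. The vector $\eta_{t_n}-\zeta_n$ is $\mathcal F_{t_n}$-measurable, so the integrals $\int_{t_n}^{t_{n+1}}A_3$ are martingale differences. Moreover $\nu_n:=\int_{t_n}^{t_{n+1}}|A_3|=\mathcal O(P^2k^{3/2})$. Use (6) for the completed steps, and $\max_n\nu_n\le(\sum_n\nu_n^2)^{1/2}$ for the incomplete step. This gives $\sup_t|\int_0^tA_3|=\mathcal O(\varepsilon^2)$.

4. By Hölder's inequality, $\|A_4(s)\|_{q/2}\le C\varepsilon(u(s)+\varepsilon)\le C(u(s)^2+\varepsilon^2)$.

Combining these estimates in (16), we obtain
$$u(t)^2\le C\kappa\varepsilon^2+C\int_0^tu(s)^2\,ds.$$
Gronwall's lemma yields $u(T)\le C\sqrt\kappa\,\varepsilon$.

Since $X_{t_n}-Y_n=e_{t_n}+kF_n$, the bound at the grid points follows. Together with (11), it bounds $\|X_t-Y_n\|_q$ and $\|X_t-Y_{n+1}\|_q$ by $C\sqrt\kappa\,\varepsilon$ for $t\in[t_n,t_{n+1}]$. This gives the bound for $\mathcal Y$. Finally,
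$$\int_0^{t_n}\eta_t\,dt-k\sum_{j=1}^n\zeta_j=Y_n-X_{t_n}+\sum_{j<n}\int_{t_j}^{t_{j+1}}\Big[(b(X_t)-b(Y_{j+1}))\,dt+(g(X_t)-g(Y_j))\,dW_t\Big],$$
so the last assertion follows from the preceding bounds and BDG. ∎

## 5. Proof of Theorem 2

As in [6, 17], we reduce the error to a quadrature problem and use Girsanov's theorem. Higher moments come from a John–Nirenberg argument, an idea used for Euler schemes in [12]. Monotonicity supplies both the regularity needed for the quadrature and a pathwise stability estimate.

Put $\gamma=(3+\alpha)/4\le1$. Fix $R\ge1$ and let $M=R^r$. In this section, constants may depend on all the data, including $d$ and $g$, but not on $R$ or $k$. Define
$$\Omega_R=\Big\{\sup_t|X_t|\le R,\ \max_n|Y_n|\le R\Big\},$$
$$V_t=X_0+\int_0^t\mathbf 1_{\{|X_s|\le R\}}(b(X_s)-\eta_s)\,ds+gW_t.$$
The drift of $V$ is bounded by $CM$, and $V=X$ on $\Omega_R$. Let
$$\operatorname{osc}(x,\delta)=\operatorname{diam}\bigcup\{f(y):|y-x|\le\delta,\ |y|\le R+1\},$$
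with $\operatorname{diam}\emptyset=0$. This function is upper semicontinuous, nondecreasing in $\delta$, and bounded by $CM$.

### 5.1 Mean oscillation of a monotone operator

**Lemma 7.** *For all $y\in\mathbb R^d$, $\delta>0$ and $0<t\le T$,*
$$\mathbb E\operatorname{osc}(y+gW_t,\delta)\le CM\delta/\sqrt t.$$

*Proof.* We may assume $\delta\le s:=\sqrt t$. Put $c=2\sqrt d$, and let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis.

Let $|x'-x|\le\delta$ and $v\in f(x')$, and write $w=v-f^\circ(x)$. One of the $2d$ points $z=x\pm c\delta\mathbf e_i$ satisfies $\langle w,z-x\rangle\ge2\delta|w|$. For this point, monotonicity gives
$$\delta|w|\le\langle w,z-x'\rangle\le\langle f^\circ(z)-f^\circ(x),z-x'\rangle\le(c+1)\delta\,|f^\circ(z)-f^\circ(x)|.$$
Therefore
$$\operatorname{osc}(x,\delta)\le C\sum_{i,\pm}|f^\circ(x\pm c\delta\mathbf e_i)-f^\circ(x)|. \tag{17}$$

Next we recall the BV estimate for monotone maps [1], with its proof. Let $F$ be smooth and monotone, with $|F|\le A$ on a ball $B$ of radius $\sigma$. Put $\lambda=\sigma/A$. For every $z$,
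$$|(I+\lambda DF)z|^2\ge|z|^2+\lambda^2|DF\,z|^2.$$
So all singular values of $I+\lambda DF$ are at least 1, and the largest is at least $\lambda\|DF\|_{\rm op}$. Hence $\lambda\|DF\|_{\rm op}\le|\det(I+\lambda DF)|$. The map $x\mapsto x+\lambda F(x)$ is injective and sends $B$ into a ball of radius $2\sigma$. A change of variables gives
$$\int_B\|DF\|_{\rm op}\le CA\sigma^{d-1}.$$

Let $Q$ be a cube of side $s$ that meets $\{|x|\le R+1+\sqrt T\}$. Apply the last estimate to mollifications of $f^\circ$ on the concentric ball of radius $3\sqrt d\,s$, and pass to the limit. This gives
$$\int_Q|f^\circ(x+h)-f^\circ(x)|\,dx\le CM|h|s^{d-1}\qquad\text{for }|h|\le cs.$$
By (17), $\int_Q\operatorname{osc}(x,\delta)\,dx\le CM\delta s^{d-1}$. On all other cubes of side $s$, the integrand vanishes.

Finally, tile $\mathbb R^d$ by cubes of side $s$. The Gaussian density $\pi$ of $y+gW_t$ satisfies $\sum_Q\sup_Q\pi\le Cs^{-d}$. Summing over the cubes proves the lemma. ∎

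Letting $\delta\to0$, with $R$ arbitrary, recovers the known fact that $f$ is single-valued almost everywhere. By Girsanov's theorem, $V_t$ has a density for $t>0$. Hence, almost surely on $\Omega_R$,
$$\eta_t=f^\circ(X_t)\quad\text{for almost every }t. \tag{18}$$

### 5.2 From Brownian motion to $V$

**Lemma 8.** *Let $H$ be a vector-valued Borel function on $C([0,k];\mathbb R^d)$. For a path $w$, put $S_n(w)=\sum_{j=1}^nH(w(t_{j-1}+\cdot))$. Suppose that $|H|\le A$, and that $\|S_n(y+gW)\|_2\le A$ for all $y\in\mathbb R^d$ and $n\le N$. Then, for every $q<\infty$,*
$$\Big\|\max_{n\le N}|S_n(V)|\Big\|_q\le C_qM^2A.$$

*Proof.* Write $S_n=S_n(V)$ and $\mathbb E_i=\mathbb E[\,\cdot\mid\mathcal F_{t_i}]$. Since $g$ has rank $d$, the drift of $V$ equals $g\theta_t$ for a progressively measurable $\theta$ with $|\theta|\le CM$. For $i\le n$, let
$$\mathcal E=\exp\Big(-\int_{t_i}^{t_n}\theta\cdot dW-\frac12\int_{t_i}^{t_n}|\theta|^2\,dt\Big).$$
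Girsanov's theorem and the hypothesis give $\mathbb E_i[\mathcal E|S_n-S_i|^2]\le A^2$. By Cauchy–Schwarz,
$$\mathbb E_i|S_n-S_i|\le(\mathbb E_i\mathcal E^{-1})^{1/2}A\le e^{CM^2(t_n-t_i)}A.$$
If $k\le M^{-2}$, split $[t_i,T]$ into at most $2TM^2+1$ grid intervals of length at most $M^{-2}$. If $k>M^{-2}$, use $N\le TM^2$ and $|H|\le A$. In either case there is $K=CM^2A$ such that, for all $i$,
$$\mathbb E_i|S_N-S_i|\le K,\qquad|S_i-S_{i-1}|\le K.$$

The first inequality extends to grid-valued stopping times. So for stopping indices $\tau\le\tau'\le N$, we have $\mathbb E_\tau|S_{\tau'}-S_\tau|\le2K$.

Let $\tau_0=0$. Let $\tau_{j+1}$ be the first index $n>\tau_j$ with $|S_n-S_{\tau_j}|\ge4K$, or $\infty$ if there is none. The conditional Markov inequality gives
$$\mathbb P(\tau_{j+1}<\infty)\le\tfrac12\,\mathbb P(\tau_j<\infty).$$
Between consecutive stopping indices, $S$ moves by at most $5K$. Hence $\mathbb P(\max_n|S_n|>5Kj)\le2^{-j}$, which proves the lemma. ∎

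### 5.3 Occupation and quadrature estimates

Let $\chi(x)=\min\{1,(R+1-|x|)_+\}$ and $\varphi=\chi\cdot(f^\circ-b)$. By (A) and (3), we have $|\varphi|\le CM$ and, for $h\ne0$,
$$|\varphi(x+h)-\varphi(x)|\le CM|h|^\alpha,\qquad|\varphi(x+h)-\varphi(x)|\le\operatorname{osc}(x,|h|)+CM|h|. \tag{19}$$
Define
$$\Lambda(\delta)=k\sum_{n=1}^N\operatorname{osc}(V_{t_n},\delta),\qquad Q_n=k\sum_{j=1}^n\varphi(V_{t_j})-\int_0^{t_n}\varphi(V_t)\,dt,\qquad Q^*=\max_{n\le N}|Q_n|.$$

**Lemma 9.** *For every $q<\infty$ and $\delta\ge k^\gamma$,*
$$\|\Lambda(\delta)\|_q\le C_qM^3\delta,\qquad\|Q^*\|_q\le C_qM^3k^\gamma.$$

*Proof.* In each case we verify the hypotheses of Lemma 8. Write $B_t=y+gW_t$ and $H_j=H(B_{t_{j-1}+\cdot})$. All bounds below are uniform in $y$.

*Occupation.* Take $H(w)=k\operatorname{osc}(w(k),\delta)$. Then $0\le H\le CMk\le CM\delta$. Lemma 7 gives
$$\sum_j\mathbb EH_j\le CM\delta\sum_jk/\sqrt{t_j}\le CM\delta.$$
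By the Markov property, $\mathbb E_i\sum_{j>i}H_j\le CM\delta$ as well. Hence
$$\mathbb E\Big(\sum_jH_j\Big)^2\le2\sum_i\mathbb E\Big[H_i\Big(H_i+\mathbb E_i\sum_{j>i}H_j\Big)\Big]\le CM^2\delta^2.$$
Lemma 8 applies with $A=CM\delta$.

*Quadrature.* Take the trapezoidal error
$$H(w)=\frac k2\big(\varphi(w(0))+\varphi(w(k))\big)-\int_0^k\varphi(w(t))\,dt.$$
Then $|H|\le CMk$ and $Q_n=S_n(V)+\frac k2(\varphi(V_{t_n})-\varphi(V_0))$. Since $k\le Ck^\gamma$, it suffices to prove $\|S_n(B)\|_2\le CMk^\gamma$.

Let $j\ge2$ and $t\in[t_{j-1},t_j]$. Condition on the increment $B_t-B_{t_{j-1}}$, which is independent of $B_{t_{j-1}}$. The second bound in (19) and Lemma 7 give
$$\mathbb E|\varphi(B_t)-\varphi(B_{t_{j-1}})|\le CMj^{-1/2}.$$
Using the product of the two bounds in (19) instead gives
$$\mathbb E|\varphi(B_t)-\varphi(B_{t_{j-1}})|^2\le CM^2k^{\alpha/2}j^{-1/2}.$$
For $j=1$, both estimates follow from the first bound in (19). Subtracting the constant $\varphi(B_{t_{j-1}})$ from $\varphi$ does not change $H_j$. Therefore
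$$\mathbb E|H_j|\le CMk\,j^{-1/2},\qquad\mathbb E|H_j|^2\le CM^2k^{2+\alpha/2}j^{-1/2}. \tag{20}$$

Let $\pi_t$ be the density of $gW_t$, and put $\bar\varphi(t)=\mathbb E\varphi(B_t)$. By (19) and Gaussian scaling,
$$|\bar\varphi''(t)|=\Big|\int\partial_t^2\pi_t(z)\,\big(\varphi(y+z)-\varphi(y)\big)\,dz\Big|\le CMt^{\alpha/2-2}.$$
Now $\mathbb EH_j$ is the trapezoidal error of $\bar\varphi$ on $[t_{j-1},t_j]$. So for $j\ge2$,
$$|\mathbb EH_j|\le CMk^{1+\alpha/2}(j-1)^{\alpha/2-2}.$$
Also $|\mathbb EH_1|\le CMk^{1+\alpha/2}$ by (19). These bounds are summable in $j$, so the Markov property gives
$$\Big|\mathbb E_i\sum_{j=i+1}^nH_j\Big|\le CMk^{1+\alpha/2}. \tag{21}$$
Expanding the square and using (20) and (21), we conclude that
$$\mathbb E|S_n(B)|^2\le CM^2k^{2+\alpha/2}\sum_{j\le N}j^{-1/2}\le CM^2k^{(3+\alpha)/2}=CM^2k^{2\gamma}.\qquad∎$$

### 5.4 Stability and conclusion

Put
$$e_n=X_{t_n}-Y_n,\qquad e^*=\max_n|e_n|,\qquad v_n=e_n-Q_n,\qquad D_n=f^\circ(X_{t_n})-\zeta_n.$$
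We first work on $\Omega_R$. By (2) and (18), $v_0=0$ and
$$v_n-v_{n-1}=-kD_n+k\big(b(X_{t_n})-b(Y_n)\big).$$
Test this identity with $2v_n$ and use $\langle D_n,e_n\rangle\ge0$. This gives
$$|v_n|^2-|v_{n-1}|^2\le2k|D_n|Q^*+3kL_b|v_n|^2+kL_b(Q^*)^2.$$
Here $|D_n|\le\operatorname{osc}(V_{t_n},e^*)$ and $3kL_b\le3/8$. By the discrete Gronwall lemma,
$$(e^*)^2\le C\big((Q^*)^2+Q^*\Lambda(e^*)\big)\qquad\text{on }\Omega_R. \tag{22}$$

To handle the random argument of $\Lambda$, define
$$\Theta=\max\{1,e^*k^{-\gamma}\},\qquad U=Q^*k^{-\gamma},\qquad\Gamma=k^{-\gamma}\sum_{j\ge0}2^{-3j/2}\Lambda(2^jk^\gamma).$$
By Lemma 9, $\|U\|_q+\|\Gamma\|_q\le C_qM^3$ for every $q<\infty$. Choosing $j$ with $\Theta\le2^j<2\Theta$ gives
$$\Lambda(e^*)\le\Lambda(2^jk^\gamma)\le(2\Theta)^{3/2}\,\Gamma k^\gamma.$$
So (22) implies $\Theta^2\le1+CU^2+CU\Gamma\,\Theta^{3/2}$ on $\Omega_R$. By Young's inequality, $\Theta\le C(1+U+U^2\Gamma^2)$ there. Hence
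$$\|\Theta\mathbf 1_{\Omega_R}\|_q\le C_qR^{12r}\qquad\text{for all }R\ge1\text{ and }q<\infty.$$

By Lemma 4 and (7), $\mathbb P(\Omega_R^c)\le C_sR^{-s}$ for every $s$, uniformly in $k$. Taking $s>24rq$, we obtain
$$\|\Theta\|_q\le\|\Theta\mathbf 1_{\Omega_1}\|_q+\sum_{j\ge0}\|\Theta\mathbf 1_{\Omega_{2^{j+1}}}\|_{2q}\;\mathbb P(\Omega_{2^j}^c)^{1/(2q)}\le C.$$
Thus $\|e^*\|_q\le Ck^{(3+\alpha)/4}$, which proves Theorem 2. ∎
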